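\documentclass{article}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Hadronization Conditions from the System Size Dependence of Hadron Yields}

\section{Introduction}

Hadron yields in central nucleus-nucleus collisions look thermal, and the question is which stage of the collision their temperature refers to. In his Quark Matter 99 summary Stock [1] argued that inelastic reactions hardly change the composition after hadronization. The fitted temperature $T_{chem}$ would then be the hadronization temperature $T_H$. Present fits give $T_{chem}=156.5\pm1.5$ MeV [2,3], and lattice QCD puts the crossover at $156.5\pm1.5$ or $158.0\pm0.6$ MeV [4]. Support has come from the steep fall of multi-hadron reaction rates [5] and from the weak centrality dependence of the fits [6].

The size of the inelastic correction, chiefly baryon-antibaryon annihilation, nevertheless remains a matter of models. Becattini et al. [7] take it from UrQMD, which raises their LHC fit from 155 to 164 MeV. They note that the error due to the cross sections is difficult to estimate. That code also omits the regeneration of pairs by meson fusion [8,9,10], which restores about half of the midrapidity loss in another transport calculation [11]. Estimates of the net loss range from about 10 to 30\% [12].

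The work closest to mine is that of Vovchenko and Koch [13], recently extended to RHIC energies [14]. They read the correction from the measured centrality dependence. To do so they set it to zero in the most peripheral class, and they leave the removal of that assumption to future work.

I shall remove it, and show that the size dependence bounds the primordial composition \textbf{whatever the cross sections are}. Section 2 sets up the rate equation. Section 3 derives the smallest and the largest correction compatible with the yields at two sizes, for any baryochemical potential. The first bound holds for any amount of regeneration and for inhomogeneous fireballs. The second needs a limit on how steeply the rates fall, and I find the exact point at which it ceases to exist. Both are optimal. Section 4 shows that for rare species the size dependence determines the primordial yield completely.

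The last two sections turn to LHC data. With the usual size scaling of the expansion, they lead to the conclusion that the central $p/\pi$ ratio lies at least $28\pm6$\% below its value at hadronization. Sections 3 and 4 are exact consequences of the assumptions stated. The numerical inputs that are only estimates will be marked as such.

\section{Inelastic reactions after hadronization}

Follow a fluid element in isentropic expansion and local kinetic equilibrium. Let $v$ be its volume per unit entropy, which grows from $v_H$ at hadronization to infinity. Let $n$ and $\bar n$ be the numbers of baryons and antibaryons per unit entropy, with $b=n-\bar n$ conserved. The standard rate equation [8,9,10] is
\begin{equation}
\frac{dn}{dt}=\frac{d\bar n}{dt}=-\frac{\langle\sigma v_{rel}\rangle}{v}\,n\bar n\,(1-R),
\end{equation}
where $R$ is the ratio of the regeneration rate to the annihilation rate, each summed over all channels. Introduce the textbook variable of second order kinetics,
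\begin{equation}
Y=\frac{\ln(n/\bar n)}{n-\bar n},
\end{equation}
which becomes $1/n$ at $b=0$. It grows as pairs annihilate, and (1) reads
\begin{equation}
\frac{dY}{dv}=\kappa(v)\,[1-R(v,Y)],\qquad
\kappa=\frac{\langle\sigma v_{rel}\rangle}{v\,dv/dt}.
\end{equation}
The cross sections and the expansion law are contained in $\kappa$. It may be any positive, continuous, integrable function.

I compare a small system 1 with a large system 2 under three assumptions.
\begin{itemize}
\item[(a)] Both hadronize into the same equilibrium state. They share $v_H$, $b$ and $Y_H=Y(v_H)$, and $R(v_H,Y_H)=1$. This is the premise of statistical hadronization.
\item[(b)] $R$ is a positive, continuously differentiable function of the local state $(v,Y)$, the same in both systems, with $\partial_vR\le0$ and $\partial_YR\ge0$. In words, expansion disfavours the heavy side of the reaction, and annihilation brings it back toward balance. Otherwise $R$ is arbitrary, so that meson chemical potentials and the feedback of annihilation on the mesons are allowed for.
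\item[(c)] At equal $v$ one has $\rho_-\le\kappa_1/\kappa_2\le\rho_+<1$.
\end{itemize}
A common thermally averaged cross section cancels in (c). The ratio then compares the times that the two systems spend at a given density. For geometrically similar expansions $\rho_-=\rho_+$ is the ratio of their linear sizes.

The measured quantities are the final values $Y_1$ and $Y_2$, and the unknown is $Y_H$. Together with $b$ and the hadronic equation of state, it locates hadronization in temperature, baryochemical potential and energy density.

\section{Evolution with system size}

\subsection{The minimum correction}

Assumptions (a)--(c) imply
\begin{equation}
Y_2-Y_H\;\ge\;\frac{Y_2-Y_1}{1-\rho_-}.
\end{equation}
Thus \textbf{a linear extrapolation of $Y$ to zero size can only underestimate the correction}. Taking the peripheral class as the primordial reference corresponds to $\rho_-=0$.

For the proof write $R_i(v)=R(v,Y_i(v))$. Firstly, (3) and (b) give
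\[
\frac{dR_i}{dv}\le-\kappa_i\,\partial_YR\;(R_i-1).
\]
Hence $(R_i-1)\exp\int\kappa_i\,\partial_YR\,dv$ cannot increase. It starts at zero, so $R_i\le1$ and $Y_i(v)$ never decreases.

Secondly, put $\delta=Y_2(v)-Y_1(v)$. Then $R_2-R_1=q\,\delta$, where $q\ge0$ is the mean of $\partial_YR$ between the two trajectories, and
\[
\frac{d\delta}{dv}+\kappa_1q\,\delta=(\kappa_2-\kappa_1)(1-R_2)\ge0 .
\]
Since $\delta(v_H)=0$, it follows that
\begin{equation}
Y_1(v)\le Y_2(v),\qquad R_1(v)\le R_2(v)\le1 .
\end{equation}
The small system is always at least as far from equilibrium as the large one.

Thirdly, (5) gives
\[
\frac{dY_1}{dv}=\kappa_1(1-R_1)\ge\rho_-\kappa_2(1-R_2)=\rho_-\frac{dY_2}{dv}.
\]
Integration yields $Y_1-Y_H\ge\rho_-(Y_2-Y_H)$, which is (4).

\subsection{Inhomogeneous fireballs}

A real fireball contains elements with different histories, and a centrality class contains different events. Let the elements $j$ of the two systems be matched in pairs that carry the same entropy fraction $a_j$. Let each pair obey (a)--(c), with common $b$, $Y_H$ and $\rho_-$. Then (4) \textbf{holds unchanged for the total yields}.

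To see this, invert (2) as $\bar n=h(Y)=b/(e^{bY}-1)$, so that
\[
h'=-n\bar n,\qquad h''=n\bar n\,(n+\bar n).
\]
The value $\bar Y$ formed from the total yields obeys $h(\bar Y)=\sum_ja_jh(Y_j)$. It increases with every $Y_j$, and I claim that it is a concave function of the $Y_j$.

Move along a line $Y_j+\lambda d_j$ and denote $\lambda$ derivatives by dots. Then
\[
h'(\bar Y)\,\dot{\bar Y}=\sum_ja_jh'(Y_j)\,d_j,
\]
\[
h''(\bar Y)\,\dot{\bar Y}^2+h'(\bar Y)\,\ddot{\bar Y}=S\equiv\sum_ja_jh''(Y_j)\,d_j^2 .
\]
The combination $h'^2/h''=(2\bar n+b)/4-b^2/[4(2\bar n+b)]$ is concave in $\bar n$. The Cauchy-Schwarz and Jensen inequalities therefore give
\[
h'(\bar Y)^2\,\dot{\bar Y}^2\le S\sum_ja_j\frac{h'(Y_j)^2}{h''(Y_j)}\le S\,\frac{h'(\bar Y)^2}{h''(\bar Y)} .
\]
So $h''(\bar Y)\dot{\bar Y}^2\le S$, and $\ddot{\bar Y}\le0$ because $h'<0$.

Each element has $Y_{1j}\ge(1-\rho_-)Y_H+\rho_-Y_{2j}$. Monotonicity and concavity turn this into $\bar Y_1\ge(1-\rho_-)Y_H+\rho_-\bar Y_2$, as required.

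\subsection{The maximum correction}

If both systems stayed in chemical equilibrium for a while after hadronization, that stage would leave almost no trace in $Y_2-Y_1$. A bound from the other side must therefore limit how abruptly the reactions die out. Return to a single fluid element, and let $\omega(v)=\int_v^\infty\kappa_2\,dv'$ be the opacity still ahead of the large system. Add the assumption
\begin{itemize}
\item[(d)] $\partial\ln R/\partial Y\le k$ at fixed $v$, and $\partial\ln R/\partial\ln\omega\ge\alpha$ at fixed $Y$, with positive constants $k$ and $\alpha$.
\end{itemize}
This does not restrict the magnitude of the cross sections. Define
\begin{equation}
e^{-\Phi(x)}=\alpha\int_0^1u^{\alpha-1}e^{-xu}\,du=\int_0^\infty\min\{1,(z/x)^\alpha\}\,e^{-z}\,dz .
\end{equation}
The function $\Phi$ increases from 0 to infinity. Write $\rho=\rho_+$ and $\Delta=k(Y_2-Y_1)$. I shall show that, whenever
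\begin{equation}
\Delta<\alpha\ln(1/\rho),
\end{equation}
the equation $\Phi(x_0)-\Phi(\rho x_0)=\Delta$ has exactly one root, and
\begin{equation}
Y_2-Y_H\;\le\;\Phi(x_0)/k .
\end{equation}

The first step makes the problem linear. Put $x=k\,\omega(v_H)$ and use $u=\omega/\omega(v_H)$ as the evolution variable. It runs from 1 at hadronization to 0 at the end. Define
\[
w_i(u)=e^{-k[Y_i(u)-Y_H]},\qquad Q(u)=R_2\,w_2 .
\]
Since $dY_2/du\le0$, assumption (d) gives
\[
\frac{d\ln Q}{du}=\frac{\partial\ln R}{\partial u}+\left(\frac{\partial\ln R}{\partial Y}-k\right)\frac{dY_2}{du}\ge\frac{\alpha}{u}.
\]
So $Q/u^\alpha$ does not decrease with $u$, and $Q(1)=1$ implies $Q\le u^\alpha$. Moreover $Re^{-kY}$ does not increase with $Y$, so (5) implies $R_1w_1\ge Q$. Using also $R_1\le1$, equation (3) becomes
\[
\frac{dw_2}{du}=x\,(w_2-Q),\qquad
\frac{dw_1}{du}\le\rho x\,w_1(1-R_1)\le\rho x\,(w_1-Q),
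\]
with $w_i(1)=1$. Multiply these by $e^{-xu}$ and $e^{-\rho xu}$, respectively, and integrate from 0 to 1. With $G(z)=Q(z/x)$ for $z\le x$ and $G(z)=1$ beyond, the result is
\begin{equation}
w_2(0)=\int_0^\infty G\,e^{-z}dz,\qquad
w_1(0)\ge\rho\int_0^\infty G\,e^{-\rho z}dz .
\end{equation}

The second step removes the unknown function $G$ by a single crossing argument, a standard device in probability theory [15]. Choose $x_*$ such that $w_2(0)=e^{-\Phi(x_*)}$, and let $G_*=\min\{1,(z/x_*)^\alpha\}$. From $Q\le u^\alpha$ and (6) we have $x_*\ge x$.

For $z\le x$ the ratio $G/G_*$ does not decrease, and for $z\ge x$ one has $G=1\ge G_*$. Hence there is a $z_0$ with $G\le G_*$ below it and $G\ge G_*$ above it. By the choice of $x_*$, $\int(G-G_*)e^{-z}dz=0$. Therefore
\[
\int_0^\infty(G-G_*)\,e^{-\rho z}dz
=\int_0^\infty(G-G_*)\,e^{-z}\left[e^{(1-\rho)z}-e^{(1-\rho)z_0}\right]dz\ge0,
\]
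because the last integrand is nowhere negative. With (9) this gives $w_1(0)\ge e^{-\Phi(\rho x_*)}$, that is
\begin{equation}
\Delta=\ln\frac{w_1(0)}{w_2(0)}\ge\Phi(x_*)-\Phi(\rho x_*).
\end{equation}

Finally, a partial integration in (6) shows that
\[
x\,\Phi'(x)=\alpha-\left[\int_0^1u^{\alpha-1}e^{x(1-u)}du\right]^{-1},
\]
which rises strictly from 0 to $\alpha$. The difference $\Phi(x)-\Phi(\rho x)$ is its integral over an interval of length $\ln(1/\rho)$ in $\ln x$. It therefore rises strictly from 0 to $\alpha\ln(1/\rho)$. Under (7) the root $x_0$ exists and is unique, and (10) gives $x_*\le x_0$. Since $k(Y_2-Y_H)=\Phi(x_*)$, this proves (8).

\subsection{Optimality and the threshold}

Take $\rho_-=\rho_+=\rho$ and fix the data $Y_2>Y_1$. Consider the models
\[
R=u^{\alpha'}e^{k(Y-Y_H)},\qquad\alpha'\ge\alpha ,
\]
all of which satisfy (a)--(d). For them the inequalities above are equalities, with $\alpha'$ in place of $\alpha$ in (6). For each $\alpha'>\Delta/\ln(1/\rho)$ there is thus one opacity $x$ that reproduces the data. The resulting correction $\Phi(x)/k$ varies continuously with $\alpha'$.

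For $\alpha'\to\infty$ regeneration disappears, $\Phi(x)\to x$, and the correction tends to the limit (4). If (7) holds, $\alpha'=\alpha$ attains (8), so that \textbf{every value between the two bounds occurs}. If (7) fails, let $\alpha'$ decrease to $\Delta/\ln(1/\rho)$. Then $x$ and $\Phi(x)$ diverge, and nothing but the positivity of the yields limits the correction.

Condition (7) is therefore the exact criterion for two sizes to confine the primordial composition. Heinz and Kestin [6] found numerically that very steep rates make freezeout independent of centrality. Here steep rates mean small $\alpha$, and (7) says how small the centrality dependence must then be to exclude a long hidden stage of hadronic equilibrium.

\section{Rare species and complete reconstruction}

More can be said about a species too rare to affect its reaction partners, such as the $\Omega$, or antibaryons in baryon-rich matter. For similar expansions of linear size $L$ its number per unit entropy obeys
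\[
\frac{dn}{dv}=-L\,\kappa(v)\,[n-n_{eq}(v)] .
\]
Here $n_{eq}$ is the value at which gain and loss balance. It starts at $n(v_H)$ and is assumed not to increase. This is (3) with $Y=-\ln n$ and $k=1$.

With $\omega(v)=\int_v^\infty\kappa\,dv'$, solving and integrating by parts gives the escape probability form familiar from continuous decoupling [16],
\[
n(\infty)=n_{eq}(\infty)+\int e^{-L\omega(v)}\,(-dn_{eq}) .
\]
After summing over fluid elements with arbitrary histories, the final yield per unit entropy is
\begin{equation}
N(L)=\int_{[0,\infty)}e^{-L\omega}\,d\mu(\omega).
\end{equation}
The measure $\mu$ is positive, and its total mass is the primordial yield $N_H$. It follows that
\begin{equation}
N_H=\sup\;\frac{\left[\sum_jc_jN(L_j)\right]^2}{\sum_{j,l}c_jc_l\,N(L_j+L_l)} .
\end{equation}
The supremum runs over finite sets of real $c_j$ and of sizes $L_j$ taken from any fixed interval $I$ of positive length.

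Indeed, the quotient equals $(\int g\,d\mu)^2/\int g^2d\mu$ with $g=\sum_jc_je^{-L_j\omega}$. Its supremum is the squared norm, with respect to $\mu$, of the projection of the constant function 1 onto the closed span of such $g$. Let $\phi$ be the part of 1 orthogonal to that span. Then $\int\phi\,e^{-L\omega}d\mu$ vanishes on $I$ and, being analytic, for all $L>0$. Letting $L\to0$ gives $0=\int\phi\,d\mu=\int\phi^2d\mu$. So the projection is 1 itself, with squared norm $N_H$. The construction is borrowed from the classical moment problem [17].

Every finite choice in (12) is a lower bound on $N_H$ built from measured yields alone. The simplest is $N_H\ge N(L)^2/N(2L)$. The bounds reach the true value as soon as the sizes span a little more than a factor of two. Neither assumption (d) nor homogeneity is needed.

The reconstruction in [7] reaches back only to the latest point of chemical equilibrium. Equation (12) shows that this is no limit in principle, although a stage at opacity $\omega$ enters the data only with the weight $e^{-L\omega}$.

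\section{Protons and pions at the LHC}

At the LHC $b\approx0$ and $Y=1/n$. Suppose that the observed protons are a fixed fraction of the annihilating baryons, and that $c$ charged pions are gained per proton or antiproton lost. This covers annihilation of nucleons only [13] as well as flavour-blind annihilation [10]. Then $N_\pi+cN_p$ is conserved, and
\[
W\equiv N_\pi/N_p={\rm const}\cdot Y-c .
\]
The bounds of section 3 keep their form under this linear change of variable. They apply directly to $W$, and (4) does not require the value of $c$.

From the ALICE $Pb+Pb$ data at 5.02 TeV [18], Vovchenko and Koch [13] obtain
\[
D=\frac{(p/\pi)_{0-5\%}}{(p/\pi)_{80-90\%}}=\frac{W_1}{W_2}=0.78\pm0.05 .
\]
The two classes have $dN_{ch}/d\eta=1943\pm56$ and $17.5\pm1.8$.

Stretching all lengths and times of an ideal boost-invariant flow by $L$ multiplies $\kappa$ by $L$ and the multiplicity by $L^3$. The decoupling times from pion interferometry also grow about linearly with $(dN_{ch}/d\eta)^{1/3}$ [19]. I therefore take $\rho=(17.5/1943)^{1/3}=0.208\pm0.007$ as the reference value.

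Let $f=W_H/W_2$ be the final central $p/\pi$ ratio divided by the primordial one. Then (4) gives
\begin{equation}
f\;\le\;\frac{D-\rho_-}{1-\rho_-}=0.72\pm0.06 .
\end{equation}
Real collisions are only roughly similar, but the bound is insensitive to this. It is 0.76 for $\rho_-=0.1$ and 0.69 for $\rho_-=0.3$.

The peripheral class has its own modification factor $f/D\le0.93\pm0.02$. Under (a)--(c) it therefore \textbf{cannot serve as the primordial reference}. The central value of (13) coincides with the UrQMD factor at 2.76 TeV, $0.758/1.05=0.72$ [7]. That number was computed without regeneration, whereas (13) holds with any amount of it.

The other bound needs $k$ and $\alpha$, which I can only estimate. Mass action for $N\bar N\leftrightarrow5\pi$ at fixed temperature gives $R\propto N_\pi^5/N_p^2$, so that
\[
\frac{\partial\ln R}{\partial W}=\frac{2+5c/W}{W+c}.
\]
This is below 0.2 for $c\le5$ and $W\ge14$. I take $k=0.2$, $W_2=22.8$ [18] and $W_1=17.8$, hence $\Delta=1.0$. At $\rho=0.208$ condition (7) then requires $\alpha>0.64$.

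For three-dimensional expansion at constant $\langle\sigma v_{rel}\rangle$ one has $\omega\propto v^{-2/3}$. The values $\alpha=1$ and 2 then mean that $R$, at fixed composition, falls at least as $v^{-2/3}$ and $v^{-4/3}$. For these values (6) is elementary:
\[
e^{-\Phi}=\frac{1-e^{-x}}{x}\quad(\alpha=1),\qquad
e^{-\Phi}=\frac{2\,[1-(1+x)e^{-x}]}{x^2}\quad(\alpha=2).
\]
At the central data values the limits on the primordial $\pi/p$ ratio are as follows.

\begin{center}
\begin{tabular}{c|c|c|c}
$\rho$ & from (4) & from (8), $\alpha=2$ & from (8), $\alpha=1$\\ \hline
0.208 & $W_H\le16.5$ & $W_H\ge16.3$ \ ($x_0=2.14$) & $W_H\ge15.9$ \ ($x_0=3.88$)\\
0.3 & $W_H\le15.7$ & $W_H\ge15.4$ \ ($x_0=2.52$) & $W_H\ge14.2$ \ ($x_0=5.58$)
\end{tabular}
\end{center}

\noindent
For the reference $\rho$, all single-element models with this $k$ and $\alpha\ge1$ that reproduce the two data points have $0.70\le f\le0.72$. That spread is well below the present experimental error. The window widens quickly near the threshold (7), as the last table entry shows.

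\section{Chemical freezeout and the hadronization temperature}

It remains to translate (13) into a temperature. Let $T_{app}$ be the apparent temperature at which an equilibrium hadron gas reproduces the observed central $p/\pi$ ratio. In a Boltzmann resonance gas
\[
-\frac{d\ln(p/\pi)}{d(1/T)}=\langle E\rangle_p-\langle E\rangle_\pi ,
\]
where the mean thermal energies are averaged over the primordial hadrons, weighted by the number of protons or pions into which they decay. If this positive difference stays below $E_0$, integration gives
\begin{equation}
\frac{1}{T_{app}}-\frac{1}{T_H}\;\ge\;\frac{1}{E_0}\,\ln\frac{1-\rho_-}{D-\rho_-}=\frac{0.33\pm0.09}{E_0}.
\end{equation}

I estimate $E_0$ as follows. Protons come in comparable shares from nucleons, $\Delta$ resonances and heavier states, with mean energies near 1.2, 1.5 and 2.0 GeV. About 30\% of the pions are primordial [20], with mean energy 0.5 GeV. The rest come mostly from parents with 1 GeV or more. The difference is then about 0.7 GeV or less, and I take $E_0=0.8$ GeV. For $T_{app}\approx156$ MeV [3], (14) becomes
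\begin{equation}
T_H-T_{app}\;\ge\;11\pm3\ {\rm MeV}.
\end{equation}
I quote the difference only, because $T_{app}$ itself depends on the treatment of broad resonances [3,13].

The result has three limitations. Firstly, it rests on a rate equation for one reaction coordinate. Departures from kinetic equilibrium and changes of the proton fraction by strangeness exchange are not described. Secondly, assumption (a) is least secure in the 80--90\% class, where exact conservation laws may shift $p/\pi$ by a few percent [21]. Applying (4) to intermediate classes would test it. Thirdly, I give no number for the SPS point of [1]. The bounds hold at finite baryochemical potential, but they require two systems with equal $b$, and baryon stopping varies with centrality there.

Within this framework the central premise of [1] can be tested against the data, without a transport model. The yields at two sizes confine the composition at hadronization by the optimal bounds (4) and (8), and for rare species (12) determines it. If $Pb+Pb$ collisions of all centralities hadronize into the same state, the central $p/\pi$ ratio has fallen by at least $28\pm6$\% since hadronization, and the temperature read from it lies about 10 MeV or more below that of the parton to hadron transformation.

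\end{document}
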